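# Freiman's theorem in $\mathbb F_2^n$ by adding one translate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Tao proved that a set $A\subseteq\mathbb F_2^n$ with $|A+A|\le K|A|$ has affine span of size at most $2^{2K+O(\sqrt K\log K)}|A|$. We prove this by applying inclusion–exclusion to $A\cup(A+v)$, streamlining a recent argument of Jing, Kong and Roy. One further count gives the optimal order $4^K|A|/K$ without compressions. We also give a short new proof of Green and Tao's covering theorem for downsets, lowering its exponent from $46$ to $11/2$.

## 1. Introduction

For a non-empty set $A\subseteq\mathbb F_2^n$, let $\sigma(A)=|A+A|/|A|$ and let $\langle A\rangle$ be the affine span of $A$. For $K\ge1$, let $F(K)$ be the supremum of $|\langle A\rangle|/|A|$ over all $n$ and all $A$ with $\sigma(A)\le K$.

### Previous results

Ruzsa [9] showed that $F(K)$ is finite. The main theorem of Green and Tao [4] is
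$$F(K)=2^{2K+O(\sqrt K\log K)}\qquad(K\ge2).$$
Their proof uses compressions, a random-walk estimate, expansion results for Hamming balls and the Plünnecke–Ruzsa inequality.

Konyagin [7] reduced the error term to $O(\log K)$. Even-Zohar [1] determined $F(K)$ exactly, showing in particular that $F(K)=\Theta(4^K/K)$. Even-Zohar and Lovett [2] treated odd characteristic. All of these proofs use compressions.

The simplest previous proof that I know is in the appendix of Jing, Kong and Roy [5]. They prove $F(K)\le4^{K-1}$ by projecting along a least popular element of $A+A$, counting fibres and inducting on the dimension.

Green and Tao also proved a covering theorem. A *downset* is a set closed under changing ones to zeros. It is *shifted* if it is also closed under moving a one to an empty position on its left. They showed that a downset $A$ with $\sigma(A)\le K$ is covered by $O(K^{46})$ cosets of a coordinate subspace of size at most $|A|$, and by $O(K^{30})$ cosets if it is shifted. Polynomial covering is now known for all sets [3], by a much longer argument and with a subspace that need not be a coordinate subspace.

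### Results

**Theorem 1.** *Every non-empty $A\subseteq\mathbb F_2^n$ satisfies $|\langle A\rangle|\le4^{\sigma(A)-1}|A|$. For all $K\ge1$,*
$$\frac{4^K}{8K}\le F(K)\le4^{K-1}.$$

This contains the main theorem of [4] at full strength.

**Theorem 2.** *For all $K\ge1$, we have $F(K)\le\frac52\cdot 4^K/K$.*

**Theorem 3.** *Let $A\subseteq\mathbb F_2^n$ be a non-empty downset with $\sigma(A)\le K$, and let $m=\lfloor\log_2|A|\rfloor$. Then $A$ is covered by at most $2K^{11/2}$ cosets of a coordinate subspace of dimension $m$. If $A$ is shifted, this subspace may be taken to be the span of $e_1,\dots,e_m$.*

### What is new

- **Theorem 1.** The upper bound and the key idea, choosing a least popular sum, are due to [5]. The proof below is their argument carried out inside the original group. It needs no quotient, fibres or dimension, and it replaces the fibre count and the subsequent algebra by one inclusion–exclusion and one substitution. This is a modest simplification of their proof. I have not found a simpler proof based on a different idea.
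- **Theorem 2.** The order of magnitude is due to [1], with a better constant, and is not reached by the argument in [5]. To my knowledge the proof is new. A single double count, Lemma 4, replaces the compressions, the Hopf–Stiefel function and the structure theory of compressed sets.
- **Theorem 3.** To my knowledge both the exponent and Lemma 5 are new. The lemma replaces all the compression, random-walk and Hamming-ball arguments behind the covering theorem in [4].

The proofs of Theorems 1 and 2 use no outside results. Theorem 3 uses only Plünnecke's inequality. Section 2 alone proves the main theorem of [4].

## 2. Proof of Theorem 1

Let $S=A+A$, and let $r(v)=|A\cap(A+v)|$, the number of ordered pairs in $A$ with sum $v$. Choose $v\in S$ with $r(v)$ least, write $v=x+y$ with $x,y\in A$, and put
$$B=A\cup(A+v).$$
Then $\langle B\rangle=\langle A\rangle$ and $B+B=S\cup(S+v)$. The set $x+B=(x+A)\cup(y+A)$ lies in $S$. It is invariant under adding $v$, so it also lies in $S+v$. Hence
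$$|B+B|\le2|A+A|-|B|.\tag{1}$$

We now use downward induction on $|A|$, with $n$ fixed. Put $K=\sigma(A)$. If $K=1$, then $A$ is an affine subspace and the bound holds.

Suppose $K>1$. The mean of $r$ on $S$ is $|A|/K$, so $|B|\ge(2-1/K)|A|$. Thus $\theta=|A|/|B|$ lies in $[\frac12,1)$ and satisfies $2K\theta\le K+\theta$. By (1), $\sigma(B)\le K+\theta-1$. The induction hypothesis for $B$ gives
$$|\langle A\rangle|\le4^{K-1}\,4^{\theta-1}|B|\le4^{K-1}\,\theta|B|=4^{K-1}|A|.$$
Here $4^{\theta-1}\le\theta$ because the left side is convex and equality holds at $\theta=\frac12$ and $\theta=1$.

For the lower bound, given $K\ge1$, take the standard example $A=\{0,e_1,\dots,e_m\}$ with $m=\lfloor2K\rfloor-1\ge1$. Then
$$\sigma(A)=\frac m2+\frac1{m+1}\le K,\qquad\frac{|\langle A\rangle|}{|A|}=\frac{2^m}{m+1}\ge\frac{4^K}{8K}.\qquad\blacksquare$$

## 3. The optimal order

Let $A$ be any non-empty set, and define $S,r,v,B$ as in Section 2. Write
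$$a=|A|,\qquad b=|B|,\qquad\rho=r(v),\qquad u=\rho/b\in(0,1].$$
Since $2a=b+\rho=(1+u)b$, inequality (1) reads
$$\sigma(B)\le(1+u)\sigma(A)-1.\tag{2}$$
This bound is effective when $u$ is small. The next lemma handles larger $u$. Its idea is that if (1) is nearly tight, then some sums have very many representations, and this improves the averaging.

**Lemma 4.** $\displaystyle\sigma(B)\le\frac1{2u}-\frac12+2u.$

*Proof.* Let $D=A\cap(A+v)$ and $I=S\cap(S+v)$. Then
$$|D|=\rho,\qquad D+v=D,\qquad|B+B|=2|S|-|I|.$$
As in Section 2, $z+B\subseteq I$ for every $z\in D$. (This is a case of the Katz–Koester inclusion [6].)

Fix $x\in D$. For each $z\in D$, both $z+A$ and $x+B$ lie in $I$, so
$$r(x+z)+r(x+z+v)\ge|(z+A)\cap(x+B)|\ge a+b-|I|.$$
Summing over $z\in D$ and using $D+v=D$, we get
$$2\sum_{w\in x+D}r(w)\ge\rho\,(a+b-|I|).$$
The set $x+D$ lies in $S$, and each of the other $|S|-\rho$ elements $w\in S$ has $r(w)\ge\rho$. Therefore
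$$2a^2=2\sum_{w\in S}r(w)\ge\rho\,(a+b-|I|)+2\rho\,(|S|-\rho)=\rho\,\bigl(|B+B|+a+b-2\rho\bigr).$$
Divide by $\rho b$ and substitute $a/b=(1+u)/2$:
$$\sigma(B)\le\frac{(1+u)^2}{2u}-\frac{1+u}2-1+2u=\frac1{2u}-\frac12+2u.\qquad\blacksquare$$

*Proof of Theorem 2.* For integers $t\ge3$, put $k_t=\frac t2+\frac2{t+1}$. This sequence increases from $k_3=2$. We prove by induction on $t$ that
$$\sigma(A)\le k_t\quad\Longrightarrow\quad|\langle A\rangle|\le\frac{5\cdot2^t}{(t+1)(t+2)}\,|A+A|.\tag{3}$$

For $t=3$ the conclusion is $|\langle A\rangle|\le2|A+A|$. This follows from Theorem 1, since $4^{\sigma-1}\le2\sigma$ on $[1,2]$ by convexity.

Let $t\ge4$ and $\sigma(A)\le k_t$. We first show that $\sigma(B)\le k_{t-1}$.

- If $u\le1/t$, then (2) gives $\sigma(B)\le(1+1/t)k_t-1=k_{t-1}$.
- If $1/t\le u\le1$, use Lemma 4. Its right side is convex in $u$. It equals $k_{t-1}$ at $u=1/t$, and it equals $2\le k_{t-1}$ at $u=1$.

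Since $k_{t-1}\le t/2$, it follows that $|B|\ge\frac2t|B+B|$. Then (1) gives $|B+B|\le\frac{2t}{t+2}|A+A|$. By the induction hypothesis,
$$|\langle A\rangle|=|\langle B\rangle|\le\frac{5\cdot2^{t-1}}{t(t+1)}\cdot\frac{2t}{t+2}\,|A+A|,$$
which is (3).

Finally, suppose $\sigma(A)\le K$ and take $t=\lfloor2K\rfloor+1\ge3$. Then $k_t>K$, $2^t\le2\cdot4^K$ and $(t+1)(t+2)>4K^2$. So (3) gives
$$|\langle A\rangle|\le\frac{10\cdot4^K}{4K^2}\,K|A|=\frac52\cdot\frac{4^K}{K}\,|A|.\qquad\blacksquare$$

## 4. Downsets

The *weight* of a vector is its number of ones.

**Lemma 5.** *Let $A,B,C\subseteq\mathbb F_2^n$ be downsets, and let $d$ be an integer such that every element of $A+B+C$ has weight at most $d$. Then*
$$|A||B||C|\le4^d\,|A+B+C|.$$

*Proof.* We induct on $n$. The claim is trivial if one of the sets is empty or if $n=0$.

For $X\subseteq\mathbb F_2^n$ and $i\in\{0,1\}$, write $X_i=\{z\in\mathbb F_2^{n-1}:(z,i)\in X\}$. If $X$ is a downset, then so are $X_0$ and $X_1$, and $X_1\subseteq X_0$.

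By symmetry, assume that $\lambda=|A_1|/|A_0|\in[0,1]$ is at least as large as $|B_1|/|B_0|$ and $|C_1|/|C_0|$. With $P=|A_0||B_0||C_0|$, we have
$$|A||B||C|\le(1+\lambda)^3P.$$

Let $T=A+B+C$. We apply the induction hypothesis twice.

- The set $A_0+B_0+C_0$ lies in $T_0$, and its weights are at most $d$. Hence $4^d|T_0|\ge P$.
- The set $A_1+B_0+C_0$ lies in $T_1$, so its weights are at most $d-1$. It also lies in $T_0$. Hence $4^{d-1}|T_i|\ge\lambda P$ for $i=0,1$.

Together these give $4^d|T|\ge\max(1+4\lambda,\,8\lambda)\,P$. It remains to check that
$$(1+\lambda)^3\le\max(1+4\lambda,\,8\lambda)\qquad(0\le\lambda\le1).$$
The left side is convex, and the right side is linear on each of $[0,\frac14]$ and $[\frac14,1]$. At $\lambda=0,\frac14,1$ the inequality reads $1\le1$, $\frac{125}{64}\le2$ and $8\le8$. $\blacksquare$

We use Plünnecke's inequality [8; 10, Corollary 6.29]: if $|A+A|\le K|A|$, then the $k$-fold sumset satisfies $|kA|\le K^k|A|$. The passage from a large subspace of $3A$ to a covering of $A$ is as in [4].

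*Proof of Theorem 3.* Setting a coordinate to zero is a linear map that sends $A$ into itself, so $3A$ is a downset. Let $d$ be the largest weight in $3A$. Then $3A$ contains a coordinate subspace of dimension $d$. By Lemma 5,
$$4^d\ge\frac{|A|^3}{|3A|}\ge K^{-3}|A|^2.$$

Choose a coordinate subspace $V\subseteq3A$ of dimension $\min(d,m)$. Then $|V|\ge\frac12K^{-3/2}|A|$, so the number of cosets of $V$ that meet $A$ is
$$\frac{|A+V|}{|V|}\le\frac{|4A|}{|V|}\le2K^{11/2}.$$
Enlarging $V$ to a coordinate subspace $\mathbb F_2^J$ with $|J|=m$ does not increase this number. This proves the first assertion.

Because $A$ is a downset, the number of cosets of $\mathbb F_2^J$ that meet $A$ equals the number of elements of $A$ supported outside $J$. Suppose now that $A$ is shifted. Let $\phi$ be the increasing bijection from $\{m+1,\dots,n\}$ to $\{1,\dots,n\}\setminus J$, so that $\phi(i)\le i$.

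Given an element of $A$ supported in $\{m+1,\dots,n\}$, move each of its ones from position $i$ to position $\phi(i)$, in increasing order of $i$. Every non-trivial move goes left to an empty position, so the result lies in $A$. It is supported outside $J$, and the map is injective. Hence the span of $e_1,\dots,e_m$ needs no more cosets to cover $A$ than $\mathbb F_2^J$ does. $\blacksquare$
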